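\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Monotonicity of optimal growth rates in the rebalancing period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider markets with finitely many assets and independent,
identically distributed returns, in which an investor restores a fixed
portfolio once every $n$ periods. We prove that the optimal logarithmic
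growth rate is nonincreasing in $n$. More precisely, it is constant if
some asset is dominant, and strictly decreasing otherwise. This settles
the two conjectures of Hsieh, Barmish and Gubner on the frequency of
Kelly betting. The same alternative holds for power utilities with
relative risk aversion below one, and in exponential L\'evy markets.
Conversely, every strictly decreasing finite sequence is the sequence of
optimal growth rates of some market. Monotonicity can fail for every
relative risk aversion above one. If short sales are allowed, it persists
for two assets but fails in general.
\end{abstract}

\section{Introduction}
\label{introduction}

Since the work of Kelly \cite{Ke} and Breiman \cite{Br}, the expected
logarithm of wealth has been a standard criterion for repeated bets and
for long-term investment (see \cite[Chapter 16]{CoTh}). The classical
theory lets the investor trade after every period. In practice positions
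are held for many periods, during which the proportions of the assets
drift away from their targets. One therefore wants to know how the best
attainable growth rate depends on the time between trades. Kuhn and
Luenberger \cite{KuLu} studied this question for geometric Brownian
motions. Hsieh, Barmish and Gubner \cite{HBG1}, \cite{HBG2}, \cite{HBG3}
studied it for general distributions in discrete time.

We consider $m$ assets. One unit invested in asset $i$ at the beginning
of period $t$ is worth $R_i(t)$ at its end. A \emph{portfolio} is a point
of
\[
\Delta:=\Bigl\{K\in[0,\infty)^m:\ \sum_{i=1}^mK_i=1\Bigr\}.
\]
If the portfolio $K$ is bought and then held for $n$ periods, the wealth
is multiplied by
\begin{equation}
\label{wealth}
W_n(K):=\sum_{i=1}^mK_iR_i^{[n]},\qquad\text{where }
R_i^{[n]}:=\prod_{t=1}^nR_i(t).
\end{equation}
For a nonnegative random variable $W$ put
\[
\norm{W}_0:=\exp\EE\ln W,\qquad
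\norm{W}_\gamma:=(\EE W^\gamma)^{1/\gamma}\quad(\gamma\ne0).
\]
The \emph{optimal growth rate for the rebalancing period $n$} is
\begin{equation}
\label{rate}
g_n:=\frac1n\ln\sup_{K\in\Delta}\norm{W_n(K)}_\gamma .
\end{equation}
The case $\gamma=0$ is Kelly's criterion. In general $g_n$ is the growth
rate of the certainty equivalent for an investor with constant relative
risk aversion $1-\gamma$.

We write $R_i$ for $R_i(1)$. Unless stated otherwise, the following
assumptions are in force.
\begin{itemize}
\item[(A1)] The vectors $R(t)=(R_1(t),\dots,R_m(t))\in[0,\infty)^m$,
$t=1,2,\dots$, are independent and identically distributed.
\item[(A2)] Either $\gamma=0$ and $\EE\ln^+R_i<\infty$ for all $i$, or
$0<\gamma<1$ and $\EE R_i^\gamma<\infty$ for all $i$.
\item[(A3)] $\EE\ln R_i>-\infty$ for at least one $i$.
\end{itemize}
The assets may depend on one another in any way, and their returns may be
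unbounded or may vanish. Condition (A3) holds whenever cash is one of the
assets. We call asset $j$ \emph{dominant} if $R_j>0$ a.s.\ and
\begin{equation}
\label{dominant}
\EE\bigl[R_iR_j^{\gamma-1}\bigr]\le\EE R_j^\gamma\qquad
\text{for }i=1,\dots,m.
\end{equation}
For $\gamma=0$ this is the condition $\EE[R_i/R_j]\le1$ of \cite{HBG2}.

The model of \cite{HBG1} is the case $\gamma=0$, $m=2$, $R=(1,1+X)$,
where $X\ge-1$ is bounded, takes both signs, and has $\EE X>0$. Two
conjectures were stated there for this model.

\medskip
\noindent\textbf{Conjecture 1.} \emph{$g_{n+1}\le g_n$ for all $n\ge1$.}

\smallskip
\noindent\textbf{Conjecture 2.} \emph{If $g_n=g_1$ for all $n$, then
$\EE[1/(1+X)]\le1$.}

\medskip
\noindent The extension to many correlated assets was proposed in the
same paper as a further problem. Our aim is to prove both conjectures
under (A1)--(A3), and to determine all the finite sequences
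$(g_1,\dots,g_N)$ that can occur.

We first show by examples how much can be expected.
{\em
\begin{itemize}
\item[1)] For any real numbers $a_1>a_2>\dots>a_N$ there is a market with
$g_n=a_n$ for $n=1,\dots,N$ \textup{(}see Theorem
\ref{realization-thm}\textup{)}.
\item[2)] For every $\gamma<0$ there is a market of two assets with
$g_3>g_2$. For $\gamma=0$ the same inequality occurs in an arbitrage-free
market of seven assets, if short sales are allowed \textup{(}see Theorem
\ref{failure-thm}\textup{)}.
\end{itemize}
}

Our main results are the following.
{\em
\begin{itemize}
\item[3)] Under \textup{(A1)--(A3)}, $g_{n+1}\le g_n$ for all $n$
\textup{(}see Theorem \ref{monotone-thm}\textup{)}.
\item[4)] If $g_{n+1}=g_n$ for a single $n$, then some asset is dominant
and the whole sequence $(g_n)$ is constant \textup{(}see Theorem
\ref{equality-thm}\textup{)}.
\item[5)] In an exponential L\'evy market the optimal growth rate is
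either a constant or a strictly decreasing function of the rebalancing
period $\tau\in(0,\infty)$ \textup{(}see Theorem
\ref{levy-thm}\textup{)}.
\item[6)] In the model of \textup{\cite{HBG1}}, statement \textup{3)}
remains true if borrowing and short sales are allowed \textup{(}see
Theorem \ref{leverage-thm}\textup{)}.
\end{itemize}
}

Conjectures 1 and 2 are special cases of 3) and 4). Together, 1), 3) and
4) say that a finite sequence occurs as $(g_1,\dots,g_N)$ if and only if
it is constant or strictly decreasing. Thus, in the absence of
transaction costs, every shortening of the rebalancing period is a strict
improvement, unless it is optimal to hold one asset forever. One can also
read \eqref{wealth} as the growth of a population that lives in $m$
patches and is pooled and redistributed every $n$ generations. With the
best choice of the distribution, more frequent dispersal never lowers the
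stochastic growth rate.

The following was known before, all for $\gamma=0$. In \cite{HBG1}, $g_n$
was computed for an even-money coin, and the converse of Conjecture 2 was
proved. That converse was extended to $m$ assets in \cite{HBG2}. The fact
that a one-asset portfolio is optimal only if the asset is dominant is an
instance of the Kuhn--Tucker conditions, see \cite[Chapter 16]{CoTh} and
\cite{Hs}. The result closest to 3) is the inequality $g_n\le g_1$, see
\cite{HBG3}. Applied to blocks of $n$ periods it gives $g_{kn}\le g_n$,
so it compares two periods when one divides the other. We know of no
earlier comparison of $g_n$ with $g_{n+1}$ for general distributions and
$n\ge2$.

The proof of 3) works with deflators, which are the supersolutions in the
standard dual description of \eqref{rate} (see \cite{KrSc}). We evaluate
the optimal deflator for $n$ periods on each of the $n+1$ subsets of $n$
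periods out of $n+1$, and take a power of the geometric mean. By the
Loomis--Whitney inequality \cite{LoWh}, in the functional form treated by
Finner \cite{Fi}, the result is a deflator for $n+1$ periods. Leaving out
one variable at a time is a known way to prove monotonicity in
information theory, see \cite{Ha}, \cite{ABBN}, \cite{MaBa}. Geometric
means of positive solutions serve as supersolutions in the comparison of
parabolic equations with their time averages \cite{HuShVi}, \cite{MiSh},
where equality likewise forces a separation of variables. All the facts
of this kind that we need are proved below.

Section \ref{preliminaries} fixes the notation and contains two lemmas on
product spaces. Section \ref{deflators} treats optimal portfolios,
deflators and their geometric means. The examples 1) and 2) are
constructed in Section \ref{examples}, and the results 3)--6) are proved
in Section \ref{main-results}.

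\section{Elementary lemmas and notation}
\label{preliminaries}

Let $\Omega:=[0,\infty)^m$, let $\mu$ be the law of $R(1)$, and put
$[n]:=\{1,\dots,n\}$, $[0]:=\emptyset$. We identify $R(t)$ with the
coordinate $\omega_t$ on $(\Omega^n,\mu^{\otimes n})$, so that measurable
functions on $\Omega^n$ are random variables. A \emph{density} is a
measurable $\phi\colon\Omega\to[0,\infty)$ with $\int\phi\,d\mu=1$. We
write
\[
\phi^{\otimes n}(\omega_1,\dots,\omega_n):=
\phi(\omega_1)\cdots\phi(\omega_n).
\]
In particular, $R_i^{[n]}=R_i^{\otimes n}$.

For a symmetric measurable function $f\colon\Omega^n\to[0,\infty)$ define
a function on $\Omega^{n+1}$ by
\begin{equation}
\label{G-def}
(\GG f)(\omega_1,\dots,\omega_{n+1}):=\prod_{s=1}^{n+1}
f(\omega_1,\dots,\omega_{s-1},\omega_{s+1},\dots,\omega_{n+1})^{1/n}.
\end{equation}
The map $\GG$ commutes with products and powers. Each variable occurs in
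exactly $n$ of the factors in \eqref{G-def}, so
\begin{equation}
\label{G-product}
\GG\bigl(f\,R_i^{[n]}\bigr)=(\GG f)\,R_i^{[n+1]} .
\end{equation}

The first lemma is the symmetric case of the generalized H\"older
inequality of \cite{Fi}. We include a proof, because we need the case of
equality for functions that may vanish.

\begin{lemma}
\label{LW-lm}
Let $n\ge1$, and let $f\colon\Omega^n\to[0,\infty)$ be symmetric and
integrable.
\begin{itemize}
\item[{\rm(1)}] $\EE\,\GG f\le(\EE f)^{(n+1)/n}$.
\item[{\rm(2)}] If $\EE f>0$ and equality holds in \textup{(1)}, then
there is a density $\phi$ such that
$\GG f=(\EE\,\GG f)\,\phi^{\otimes(n+1)}$ a.s.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $0\le k\le n$ let $f_k$ be the symmetric function on $\Omega^k$
obtained from $f$ by integrating out $n-k$ variables. For $A\subset[n+1]$
with $|A|\le n$ write $f_A:=f_{|A|}((\omega_t)_{t\in A})$. Put
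\[
F_k:=f_{[k]}^{\,(n+1-k)/n}\prod_{s=1}^kf_{[k]\setminus\{s\}}^{\,1/n},
\qquad k=0,1,\dots,n+1,
\]
where the first factor is omitted when $k=n+1$. Then $F_{n+1}=\GG f$ and
$F_0=(\EE f)^{(n+1)/n}$.

Let $1\le k\le n+1$. The factor of $F_k$ with $s=k$ does not depend on
$\omega_k$. The exponents of the other factors add up to
$(n+1-k)/n+(k-1)/n=1$. By H\"older's inequality,
\begin{equation}
\label{holder-step}
\int F_k\,d\mu(\omega_k)\le f_{[k-1]}^{\,1/n}\,f_{[k-1]}^{\,(n+1-k)/n}
\prod_{s=1}^{k-1}f_{[k-1]\setminus\{s\}}^{\,1/n}=F_{k-1}\quad\text{a.s.}
\end{equation}
Hence $\EE F_{n+1}\le\EE F_n\le\dots\le F_0$.

(2) By homogeneity we may assume $\EE f=1$. Then \eqref{holder-step} is
an equality a.s., for each $k$. On $\{F_{k-1}=0\}$ we have $F_k=0$ a.s.
On $\{F_{k-1}>0\}$ the quotient $F_k/F_{k-1}$, as a function of
$\omega_k$, is a geometric mean with positive weights of the densities
\begin{equation}
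\label{densities}
\frac{f_{[k]}}{f_{[k-1]}}\quad(\text{if }k\le n),\qquad
\frac{f_{[k]\setminus\{s\}}}{f_{[k-1]\setminus\{s\}}}\quad(1\le s<k).
\end{equation}
It has integral $1$, and so does the corresponding arithmetic mean. By
the case of equality in the arithmetic--geometric mean inequality, each
of the densities \eqref{densities} equals $F_k/F_{k-1}$ a.s.\ on
$\{F_{k-1}>0\}$.

Put $\phi:=f_1$. We show by induction that $F_k=\phi^{\otimes k}$ for
$k\le n+1$ and $f_k=\phi^{\otimes k}$ for $k\le n$, a.s. This is clear
for $k=0,1$. Let $k\ge2$. By the induction hypothesis, on
$\{F_{k-1}>0\}$ the density in \eqref{densities} with $s=1$ is
$\phi(\omega_k)$. Hence $F_k=F_{k-1}\phi(\omega_k)=\phi^{\otimes k}$. If
$k\le n$, then also $f_{[k]}=f_{[k-1]}\phi(\omega_k)$ on $\{F_{k-1}>0\}$.
Outside this set $f_{[k-1]}=F_{k-1}=0$, and so $f_{[k]}=0$ a.s. Thus
$f_k=\phi^{\otimes k}$.
\end{proof}

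\begin{lemma}
\label{mixture-lm}
Let $N\ge2$. Let $\psi$ and $\phi_i$ \textup{(}$i\in I$, $I$
finite\textup{)} be densities, and let $K_i>0$ with $\sum_{i\in I}K_i=1$.
If $\psi^{\otimes N}=\sum_{i\in I}K_i\phi_i^{\otimes N}$ a.s., then
$\phi_i=\psi$ a.s.\ for each $i\in I$.
\end{lemma}

\begin{proof}
For a measurable $B\subset\Omega$ put $p:=\int_B\psi\,d\mu$ and
$p_i:=\int_B\phi_i\,d\mu$. Integration over $B\times\Omega^{N-1}$ and
over $B^2\times\Omega^{N-2}$ gives $\sum K_ip_i=p$ and
$\sum K_ip_i^2=p^2$. Hence $\sum K_i(p_i-p)^2=0$, so $p_i=p$ for each $i$
and each $B$.
\end{proof}

\section{Optimal portfolios and deflators}
\label{deflators}

In this section we recall the dual description of $g_n$, and then show
that the class of deflators is preserved by $\GG$. Put
\[
q:=\frac{\gamma}{1-\gamma}\in[0,\infty).
\]
A portfolio that attains the supremum in \eqref{rate} is called
\emph{$n$-optimal}. The portfolio consisting of asset $j$ alone is
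denoted by $e_j$.

\begin{definition}
An \emph{$n$-deflator} is a measurable function
$Z\colon\Omega^n\to(0,\infty)$ such that
\[
\EE\bigl[ZR_i^{[n]}\bigr]\le1\qquad\text{for }i=1,\dots,m,
\]
and such that $\ln Z$ \textup{(}if $\gamma=0$\textup{)} or $Z^{-q}$
\textup{(}if $\gamma>0$\textup{)} is integrable.
\end{definition}

The next proposition is a simple case of the duality theory of
\cite{KrSc}.

\begin{proposition}
\label{duality-prop}
For each $n$ the number $g_n$ is finite and an $n$-optimal portfolio
exists. Let $K$ be any such portfolio, and put $W:=W_n(K)$.
\begin{itemize}
\item[{\rm(1)}] $W>0$ a.s., and $Z^*:=W^{\gamma-1}/\EE W^\gamma$
\textup{(}set equal to $1$ where $W=0$\textup{)} is a symmetric
$n$-deflator with $\norm{1/Z^*}_q=e^{ng_n}$.
\item[{\rm(2)}] Every $n$-deflator $Z$ satisfies
$\norm{1/Z}_q\ge e^{ng_n}$, with equality only if $Z=Z^*$ a.s.
\end{itemize}
\end{proposition}

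\begin{proof}
Let $U(x):=\ln x$ if $\gamma=0$, and $U(x):=x^\gamma/\gamma$ if
$\gamma>0$. For all portfolios $K'$, $U(W_n(K'))$ is bounded above by
$\sum_iU^+(R_i^{[n]})$, which is integrable by (A1) and (A2). By Fatou's
lemma, $K'\mapsto\EE U(W_n(K'))$ is upper semicontinuous on $\Delta$. By
(A3) it is finite at some vertex. So its maximum is finite and is
attained.

(1) The variable $U(W)$ is integrable. For $\epsilon>0$,
$(W+\epsilon R_i^{[n]})/(1+\epsilon)$ is the return of a portfolio. Hence
$\norm{W+\epsilon R_i^{[n]}}_\gamma\le(1+\epsilon)\norm{W}_\gamma$. Since
$\ln(1+\epsilon)\le\epsilon$ and
$(1+\epsilon)^\gamma\le1+\gamma\epsilon$, this implies
\[
\EE\,\frac{U(W+\epsilon R_i^{[n]})-U(W)}{\epsilon}\le\EE W^\gamma .
\]
The integrand is nonnegative. As $\epsilon\downarrow0$ it increases to
$R_i^{[n]}W^{\gamma-1}$, understood as $0$ where $R_i^{[n]}=0$ and as
$+\infty$ where $W=0<R_i^{[n]}$. By monotone convergence,
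\begin{equation}
\label{KT}
\EE\bigl[R_i^{[n]}W^{\gamma-1}\bigr]\le\EE W^\gamma\qquad
\text{for all }i.
\end{equation}
Taking $i$ as in (A3), we get $W>0$ a.s. If $\gamma=0$, then $1/Z^*=W$.
If $\gamma>0$, then
$\norm{1/Z^*}_q=(\EE W^\gamma)^{1+1/q}=\norm{W}_\gamma$. In both cases
$Z^*$ is an $n$-deflator with $\norm{1/Z^*}_q=e^{ng_n}$. It is symmetric
because $W$ is.

(2) We have $\EE[ZW]\le1$, because $K\in\Delta$. If $\gamma=0$, Jensen's
inequality gives
\[
\EE\ln W-\EE\ln(1/Z)=\EE\ln(ZW)\le\ln\EE[ZW]\le0,
\]
with equality only if $ZW=1$ a.s. If $\gamma>0$, H\"older's inequality
gives
\[
\EE W^\gamma=\EE\bigl[(ZW)^\gamma Z^{-\gamma}\bigr]\le
(\EE[ZW])^\gamma(\EE Z^{-q})^{1-\gamma}\le\norm{1/Z}_q^\gamma .
\]
Equality requires that $\EE[ZW]=1$ and that $ZW$ be a constant multiple
of $Z^{-q}$. As $1+q=1/(1-\gamma)$, these two conditions mean $Z=Z^*$
a.s.
\end{proof}

For $\gamma=0$ the following statement is known, see \cite{HBG2} and
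\cite{Hs}.

\begin{proposition}
\label{dominant-prop}
If $e_j$ is $n$-optimal for some $n$, then asset $j$ is dominant. If
asset $j$ is dominant, then $e_j$ is $n$-optimal and
$g_n=\ln\norm{R_j}_\gamma$ for every $n$.
\end{proposition}

\begin{proof}
Let $e_j$ be $n$-optimal. By Proposition \ref{duality-prop}(1), $R_j>0$
a.s. By (A1), inequality \eqref{KT} with $W=R_j^{[n]}$ is the $n$th power
of \eqref{dominant}.

Conversely, let asset $j$ be dominant. If $\gamma=0$, then $\ln R_j$ is
integrable, because $-\ln R_j\le R_i/R_j-\ln R_i$ for $i$ as in (A3).
Hence, for each $\gamma\in[0,1)$,
$Z:=(R_j^{[n]})^{\gamma-1}/\EE(R_j^{[n]})^\gamma$ is an $n$-deflator, and
$\norm{1/Z}_q=\norm{R_j^{[n]}}_\gamma=\norm{R_j}_\gamma^n$. By
Proposition \ref{duality-prop}(2), $e_j$ is $n$-optimal.
\end{proof}

\begin{proposition}[Geometric means of deflators]
\label{mean-prop}
If $Z$ is a symmetric $n$-deflator, then $\GG Z$ is an $(n+1)$-deflator,
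and
\begin{equation}
\label{mean-ineq}
\norm{1/\GG Z}_q\le\norm{1/Z}_q^{(n+1)/n}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{G-product} and Lemma \ref{LW-lm}(1), for each $i$,
\begin{equation}
\label{budget}
\EE\bigl[(\GG Z)R_i^{[n+1]}\bigr]=\EE\,\GG\bigl(ZR_i^{[n]}\bigr)\le
\bigl(\EE\bigl[ZR_i^{[n]}\bigr]\bigr)^{(n+1)/n}\le1 .
\end{equation}
If $\gamma=0$, then $\ln\GG Z$ is a sum of $n+1$ terms, each distributed
as $\frac1n\ln Z$. So it is integrable, and \eqref{mean-ineq} holds with
equality. If $\gamma>0$, a second application of Lemma \ref{LW-lm}(1)
gives
\begin{equation}
\label{cost}
\EE(\GG Z)^{-q}=\EE\,\GG(Z^{-q})\le(\EE Z^{-q})^{(n+1)/n},
\end{equation}
which is \eqref{mean-ineq}.
\end{proof}

\section{Prescribed growth rates and counterexamples}
\label{examples}

All the markets in this section satisfy (A1) and are \emph{finite}, in
the sense that $R(1)$ takes finitely many values. A finite market is
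\emph{arbitrage-free} if there is a positive function $Z$ of $R(1)$ with
$\EE[ZR_i]=1$ for all $i$.

To allow short sales, let $\KK$ be a set with
\[
\Delta\subset\KK\subset H:=\Bigl\{K\in\RR^m:\ \sum_{i=1}^mK_i=1\Bigr\},
\]
and put
\begin{equation}
\label{rate-short}
g_n^{\KK}:=\frac1n\sup_{K\in\KK}\EE\ln W_n(K),
\end{equation}
where $\ln x:=-\infty$ for $x\le0$.

\begin{theorem}
\label{realization-thm}
Let $0\le\gamma<1$, and let $a_1>a_2>\dots>a_N$ be real numbers. There is
a finite arbitrage-free market, containing a riskless asset, with
$g_n=a_n$ for $n=1,\dots,N$.
\end{theorem}

\begin{theorem}
\label{failure-thm}
\begin{itemize}
\item[{\rm(1)}] Let $\gamma<0$, and let $n$ be even. There is a finite
arbitrage-free market of two assets with positive returns in which
$g_{n+1}>g_n$.
\item[{\rm(2)}] There is a finite arbitrage-free market of seven assets
with positive returns in which $g_3^H>g_2^H$.
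\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{realization-thm}]
Multiplying all the returns by $e^c$ adds $c$ to every $g_n$, so we may
assume $a_N>0$. Choose $\rho>0$ so small that each $b$ in the cube
$C:=\prod_{n=1}^N[a_n-\rho,a_n+\rho]$ satisfies $b_1>\dots>b_N>0$.

For $b\in C$ and an integer $M\ge2$ consider the following market. It
contains cash, with return $1$. For each $k\in[N]$ it contains $M^{2k+1}$
\emph{lotteries of type $k$}. In each period a lottery of type $k$
returns $e^{b_k}M^2$ with probability $M^{-2}$, and $0$ otherwise. All
the lotteries are independent. Changing the winning probabilities to
$e^{-b_k}M^{-2}$ gives an equivalent measure under which every return has
mean $1$, so the market is arbitrage-free. Denote its optimal growth
rates by $g_n(b;M)$. We claim that
\begin{equation}
\label{uniform}
\lim_{M\to\infty}g_n(b;M)=b_n\qquad\text{uniformly in }b\in C,\ n\in[N].
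\end{equation}

For the lower bound, put $1/M$ in cash and divide the rest equally among
the lotteries of type $n$. The return over $n$ periods is
\[
W=\frac1M+\Bigl(1-\frac1M\Bigr)e^{nb_n}\frac BM,
\]
where $B$ is binomial with parameters $M^{2n+1}$ and $M^{-2n}$. Thus $B$
has mean $M$ and variance at most $M$. By Chebyshev's inequality,
$B/M\ge1-M^{-1/4}$ with probability at least $1-M^{-1/2}$. Since always
$W\ge1/M$, and since $\norm{W}_\gamma\ge\norm{W}_0$, we get
\[
n\,g_n(b;M)\ge(1-M^{-1/2})nb_n+\ln(1-M^{-1})+\ln(1-M^{-1/4})
-M^{-1/2}\ln M .
\]

For the upper bound, take any $K\in\Delta$ and write $W_n(K)=W'+W''$.
Here $W''$ is the contribution of the lotteries of types $k<n$, and $W'$
that of all the other assets. Then
\[
\EE W'\le e^{nb_n},\qquad\EE W''\le e^{nb_1},\qquad
\PP(W''>0)\le\sum_{k<n}M^{2k+1-2n}\le\frac NM .
\]
Put $r:=\max\{\gamma,1/2\}<1$. The inequality $(x+y)^r\le x^r+y^r$ and
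H\"older's inequality give
\[
\norm{W_n(K)}_\gamma^r\le\EE(W')^r+\EE(W'')^r\le
e^{rnb_n}+e^{rnb_1}(N/M)^{1-r}.
\]
The two bounds prove \eqref{uniform}.

Fix $M$ such that $|g_n(b;M)-b_n|\le\rho$ for all $b\in C$ and $n\in[N]$.
It follows from \eqref{wealth} and \eqref{rate} that
$|g_n(b;M)-g_n(b';M)|\le\max_k|b_k-b'_k|$. Therefore
\[
b\mapsto\bigl(a_n+b_n-g_n(b;M)\bigr)_{n\in[N]}
\]
is a continuous map of $C$ into itself. By Brouwer's theorem it has a
fixed point $b$, and then $g_n(b;M)=a_n$ for all $n\in[N]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure-thm}]
(1) Let $\xi_1,\xi_2,\dots$ be independent and uniform on $\{-1,1\}$, and
let
\begin{equation}
\label{two-assets}
R(t)=(e^{L\xi_t},e^{-L\xi_t}),\qquad L>0.
\end{equation}
The constant $Z=1/\cosh L$ shows that the market is arbitrage-free. Put
$S_k:=\xi_1+\dots+\xi_k$. As $n$ is even, $\PP(S_n=0)\ge2^{-n}$. On this
event $W_n(K)=1$ for every $K$. Hence $\EE W_n(K)^\gamma\ge2^{-n}$, and
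since $\gamma<0$,
\[
g_n\le\frac{\ln2}{|\gamma|}.
\]
On the other hand $|S_{n+1}|\ge1$, so
$W_{n+1}(\frac12,\frac12)=\cosh(LS_{n+1})\ge\cosh L$. Thus
$g_{n+1}\ge(\ln\cosh L)/(n+1)$, which exceeds $g_n$ for large $L$.

(2) Let $\xi_1,\xi_2,\dots$ be independent, equal to $0$ with probability
$p\in(0,1)$ and to each of $\pm1$ with probability $(1-p)/2$. Put
$\eta:=1/20$ and
\[
R_i(t):=c_i^{-1}\,i^{\,\xi_t}\,\eta^{1-|\xi_t|},\qquad
c_i:=i+i^{-1}+\eta,\qquad i=1,\dots,7.
\]
The three possible values of each $R_i$ add up to $1$. Hence the market
is arbitrage-free, with $Z$ the reciprocal of the probability of the
outcome. For the same reason, for any $K\in\RR^7$ the values of $W_n(K)$
at the $3^n$ outcomes $(\xi_1,\dots,\xi_n)$ add up to $\sum_iK_i$.
Moreover,
\[
W_n(K)=\eta^{\#\{t\le n:\ \xi_t=0\}}\,w_n(\xi_1+\dots+\xi_n),\qquad
w_n(k):=\sum_{i=1}^7K_ic_i^{-n}i^k .
\]

Let $K\in H$ be such that $W_2(K)$ is positive at all nine outcomes. Then
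all its values are less than $1$. Its value at $(1,-1)$ is $w_2(0)$, so
its value at $(0,0)$ is $\eta^2w_2(0)<\eta^2$. It follows that
\begin{equation}
\label{short-two}
g_2^H\le p^2\ln\eta .
\end{equation}

The matrix $(i^k)_{1\le i\le7,\,-3\le k\le3}$ is a Vandermonde matrix
with rescaled rows, so it is invertible. We can therefore choose
$K\in\RR^7$ with any prescribed values of $w_3(-3),\dots,w_3(3)$. Take
$w_3(0):=1/(14\eta)$. The values of $W_3(K)$ at the seven outcomes with
$\xi_1+\xi_2+\xi_3=0$ then add up to $(6+\eta^2)/14<1$. Give the other
$w_3(k)$ a common positive value such that the sum over all $27$ outcomes
is $1$. This $K$ belongs to $H$ and does not depend on $p$. The function
$W_3(K)$ is positive, and its value at $(0,0,0)$ is $\eta^2/14$. Hence
\[
\liminf_{p\to1}g_3^H\ge\frac13\ln\frac{\eta^2}{14}>\ln\eta ,
\]
because $\eta<1/14$. Together with \eqref{short-two}, this gives
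$g_3^H>g_2^H$ for $p$ close to $1$.
\end{proof}

\begin{remark}
Independence in \textup{(A1)} cannot be replaced by stationarity and
ergodicity. In \eqref{two-assets} let $\xi_1$ be uniform on $\{-1,1\}$
and $\xi_{t+1}=-\xi_t$. Then $g_2=0$, whereas
$g_3\ge\frac13\ln\cosh L>0$.
\end{remark}

\section{Dependence on the rebalancing period}
\label{main-results}

We now state the main results, and then give their proofs.

\begin{theorem}
\label{monotone-thm}
Assume \textup{(A1)--(A3)}. Then $g_{n+1}\le g_n$ for every $n\ge1$.
\end{theorem}

\begin{theorem}
\label{equality-thm}
Assume \textup{(A1)--(A3)}. The following statements are equivalent.
\begin{itemize}
\item[{\rm(i)}] $g_{n+1}=g_n$ for some $n\ge1$.
\item[{\rm(ii)}] Some asset is dominant.
\item[{\rm(iii)}] $g_n=g_1$ for all $n\ge1$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{main-cor}
\begin{itemize}
\item[{\rm(1)}] In the model of \textup{\cite{HBG1}}, the sequence
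$(g_n)$ is constant if $\EE[1/(1+X)]\le1$, and strictly decreasing
otherwise. In particular, Conjectures \textup{1} and \textup{2} are true.
\item[{\rm(2)}] Let $0\le\gamma<1$. A real sequence $(a_1,\dots,a_N)$
equals $(g_1,\dots,g_N)$ for some market satisfying \textup{(A1)--(A3)}
if and only if it is constant or strictly decreasing.
\end{itemize}
\end{corollary}

For the continuous-time result let $0\le\gamma<1$. Let
$Y=(Y_1,\dots,Y_m)$ be a L\'evy process in $\RR^m$ such that
$\EE|Y_i(\tau)|$ and $\EE e^{\gamma Y_i(\tau)}$ are finite for all $i$
and all $\tau>0$. Put
\[
V_\tau(K):=\sum_{i=1}^mK_ie^{Y_i(\tau)},\qquad
g(\tau):=\frac1\tau\ln\sup_{K\in\Delta}\norm{V_\tau(K)}_\gamma .
\]

\begin{theorem}
\label{levy-thm}
The function $g$ is continuous on $(0,\infty)$. It is constant if there
is $j$ such that
\begin{equation}
\label{levy-dominant}
\EE e^{Y_i(1)-(1-\gamma)Y_j(1)}\le\EE e^{\gamma Y_j(1)}\qquad
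\text{for }i=1,\dots,m,
\end{equation}
and it is strictly decreasing otherwise.
\end{theorem}

\begin{theorem}
\label{leverage-thm}
Assume \textup{(A1)--(A3)} with $\gamma=0$ and $m=2$, and assume that
$\PP(R_1>R_2)$ and $\PP(R_2>R_1)$ are positive. Then
$g_{n+1}^{\KK}\le g_n^{\KK}$ for every $n\ge1$ and every set $\KK$ with
$\Delta\subset\KK\subset H$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{monotone-thm}]
Let $Z$ be the symmetric $n$-deflator given by Proposition
\ref{duality-prop}(1), and put $\hat Z:=\GG Z$. By Proposition
\ref{mean-prop}, $\hat Z$ is an $(n+1)$-deflator. By Proposition
\ref{duality-prop}(2) and \eqref{mean-ineq},
\begin{equation}
\label{chain}
e^{(n+1)g_{n+1}}\le\norm{1/\hat Z}_q\le\norm{1/Z}_q^{(n+1)/n}
=e^{(n+1)g_n}.
\end{equation}
Hence $g_{n+1}\le g_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equality-thm}]
By Proposition \ref{dominant-prop}, (ii) implies (iii), and clearly (iii)
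implies (i).

Assume (i). Let $Z$ and $\hat Z$ be as in the previous proof, so that
both inequalities in \eqref{chain} are equalities. Let $K$ be an
$(n+1)$-optimal portfolio, and put $W:=W_{n+1}(K)$ and
$I:=\{i:K_i>0\}$. By the first equality in \eqref{chain} and Proposition
\ref{duality-prop}(2),
\begin{equation}
\label{Z-optimal}
\hat Z=\frac{W^{\gamma-1}}{\EE W^\gamma}\quad\text{a.s.},\qquad
\text{and so }\EE[\hat ZW]=1 .
\end{equation}

We first show that there is a density $\psi$ with
\begin{equation}
\label{psi}
\hat ZW=\psi^{\otimes(n+1)}\quad\text{a.s.}
\end{equation}
If $\gamma=0$, take $\psi=1$. If $\gamma>0$, then by \eqref{Z-optimal}
both $\hat ZW$ and $\hat Z^{-q}=\GG(Z^{-q})$ are constant multiples of
$W^\gamma$. The second equality in \eqref{chain} means that equality
holds in \eqref{cost}. So \eqref{psi} follows from Lemma \ref{LW-lm}(2)
with $f=Z^{-q}$.

Next, by \eqref{Z-optimal},
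\[
\sum_{i\in I}K_i\,\EE\bigl[\hat ZR_i^{[n+1]}\bigr]=1 .
\]
Hence both inequalities in \eqref{budget} are equalities for each
$i\in I$. By Lemma \ref{LW-lm}(2) with $f=ZR_i^{[n]}$, there are
densities $\phi_i$ such that
\begin{equation}
\label{phi}
\hat ZR_i^{[n+1]}=\phi_i^{\otimes(n+1)}\quad\text{a.s.},\qquad i\in I.
\end{equation}

Multiplying \eqref{phi} by $K_i$, adding, and using \eqref{psi}, we get
\[
\psi^{\otimes(n+1)}=\sum_{i\in I}K_i\phi_i^{\otimes(n+1)}
\quad\text{a.s.}
\]
Fix $j\in I$. Since $n+1\ge2$, Lemma \ref{mixture-lm} gives
$\phi_j=\psi$. As $\hat Z>0$, it follows from \eqref{psi} and \eqref{phi}
that $R_j^{[n+1]}=W$ a.s. Thus $e_j$ is $(n+1)$-optimal, and asset $j$ is
dominant by Proposition \ref{dominant-prop}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
(1) Here $\gamma=0$ and $R=(1,1+X)$, and (A1)--(A3) hold. Cash is not
dominant, because $\EE(1+X)>1$. The risky asset is dominant if and only
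if $\EE[1/(1+X)]\le1$. Now apply Theorems \ref{monotone-thm} and
\ref{equality-thm}.

(2) Necessity follows from Theorems \ref{monotone-thm} and
\ref{equality-thm}. A constant sequence is realized by a single riskless
asset, and a strictly decreasing one by Theorem \ref{realization-thm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levy-thm}]
The increments of $Y$ are stationary and independent, and
$\norm{\cdot}_\gamma$ is multiplicative on independent variables. So for
$\tau,h>0$ and $K\in\Delta$,
\[
\norm{e^{\min_iY_i(h)}}_\gamma\le
\frac{\norm{V_{\tau+h}(K)}_\gamma}{\norm{V_\tau(K)}_\gamma}\le
\norm{e^{\max_iY_i(h)}}_\gamma .
\]
The processes $Y_i(h)-h\,\EE Y_i(1)$ and
$e^{\gamma Y_i(h)}/(\EE e^{\gamma Y_i(1)})^h$ are martingales. Hence the
families $(Y_i(h))_{h\le1}$ and $(e^{\gamma Y_i(h)})_{h\le1}$ are
uniformly integrable. Since $Y(h)\to0$ in probability as $h\to0$, both
bounds above tend to $1$. They do not depend on $K$ or $\tau$, so
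$\tau g(\tau)$ is continuous, and so is $g$.

For an integer $l\ge1$ consider the discrete market with returns
\[
R_i(t):=\exp\bigl(Y_i(t/l)-Y_i((t-1)/l)\bigr).
\]
It satisfies (A1)--(A3), and its optimal growth rates are
$g_n=g(n/l)/l$. For this market the $l$th power of \eqref{dominant} is
\eqref{levy-dominant}. Any two positive rational numbers are multiples of
a common $1/l$. By Theorems \ref{monotone-thm} and \ref{equality-thm},
$g$ is therefore constant on the positive rationals if
\eqref{levy-dominant} holds for some $j$, and strictly decreasing on them
otherwise. By continuity, the same is true on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{leverage-thm}]
In view of Theorem \ref{monotone-thm}, it suffices to prove that
\begin{equation}
\label{fixed-K}
\frac1{n+1}\,\EE\ln W_{n+1}(K)\le\frac1n\,\EE\ln W_n(K)\qquad
\text{for each }K\in H\setminus\Delta .
\end{equation}
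After relabeling the assets, $K=(1,-c)/(1-c)$ with $0<c<1$. We may assume
that the left side of \eqref{fixed-K} is finite. Since
$W_{n+1}(K)\le R_1^{[n+1]}/(1-c)$, we then have $R_1>0$ a.s., and
$\ln R_1$ is integrable.

Put $Q(t):=R_2(t)/R_1(t)$ and $Q^{[l]}:=Q(1)\cdots Q(l)$, so that
\[
W_l(K)=R_1^{[l]}\,\frac{1-cQ^{[l]}}{1-c}.
\]
As $W_{n+1}(K)>0$ a.s., we have $cQ^{[n+1]}<1$ a.s. By independence,
$Q(1)$ is bounded. Since $\PP(Q(n+1)>1)>0$, also $cQ^{[n]}<1$ a.s. Put
$y_k:=\EE Q(1)^k\in(0,\infty)$. We expand the logarithms in power series
and use monotone convergence. For $l=n$ and $l=n+1$ this gives
\[
\frac1l\,\EE\ln W_l(K)=\EE\ln R_1+
\sum_{k=1}^\infty\frac{c^k}{k}\cdot\frac{1-y_k^{\,l}}{l}.
\]
The series is well defined in $[-\infty,\infty)$, because its $k$th term
is at most $c^k/k$. For each $y>0$ the function $l\mapsto1-y^l$ is
concave and vanishes at $0$, so $(1-y^l)/l$ is nonincreasing in $l$. This
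proves \eqref{fixed-K}.
\end{proof}

\begin{remark}
Theorem \ref{levy-thm} applies to the geometric Brownian motions of
\textup{\cite{KuLu}}. Let the assets have mean rates of return $\beta_i$
and covariance matrix $(\sigma_{ij})$, and let $\gamma=0$. Then
\eqref{levy-dominant} reads
$\beta_j-\beta_i\ge\sigma_{jj}-\sigma_{ij}$ for all $i$. If no $j$
satisfies this condition, the optimal growth rate is strictly decreasing
in the rebalancing period on the whole of $(0,\infty)$.
\end{remark}

\begin{remark}
Two questions are not decided here. The number of assets in Theorem
\ref{realization-thm} depends on the sequence, and we have not described
the sequences that occur for a fixed $m$. Also, Theorems
\ref{failure-thm}\textup{(2)} and \ref{leverage-thm} leave open whether
$g_n^H$ is nonincreasing in arbitrage-free markets with $3\le m\le6$.
\end{remark}

\end{document}
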